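\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\res}{{\upharpoonright}}

\begin{document}

\title{Spaces with a gauged diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A function $d:X^2\setminus\Delta\to\R$ is a real gauge if no sequence along which $d$ converges to one of its values clusters at the diagonal. We prove in ZFC that a compact space with a real gauge is metrizable. This removes the directed cover from the theorems of Dow and Hart, Feng, and Guerrero S\'anchez on $M$-diagonals. The result is a special case of a dichotomy: for a gauged hypergraph on a compact space, either some continuous map to the Hilbert cube is non-constant on every edge, or some convergent free $\omega_1$-sequence contains no edge. We also characterize cosmic spaces, and we extend Chaber's theorem on countably compact spaces to $\K(M)$-directed closed covers. Under CH, a countably compact space with a real gauge need not be metrizable.
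\end{abstract}

\subjclass[2020]{Primary 54E35; Secondary 54D30, 54E18, 03E02}
\keywords{$M$-diagonal, metrizability, compact spaces, free sequences, cosmic spaces}

\maketitle

\section{Introduction}

All spaces are Tychonoff. We write $\Delta_k$ for the set of constant tuples in $X^k$, and $\Delta=\Delta_2$. A family $\{K_p:p\in P\}$ indexed by a directed set is \emph{$P$-directed} if $p\le q$ implies $K_p\subseteq K_q$. The compact subsets of a space $M$ form a directed set $\K(M)$ under inclusion, and $X$ has an \emph{$M$-diagonal} if $X^2\setminus\Delta$ is the union of a $\K(M)$-directed family of compact sets. For compact $X$ and $M=\omega$ this says that $\Delta$ is a $G_\delta$-set, so that $X$ is metrizable by \v{S}ne\u{\i}der's theorem.

Cascales, Orihuela and Tkachuk \cite{COT} proved that a compact space of countable tightness is metrizable if it has an $M$-diagonal for a separable metrizable $M$, and asked whether the tightness assumption is needed. Dow and Hart \cite{DH} removed it when $M$ is the space of irrationals, and Guerrero S\'anchez and Tkachuk \cite{GT} deduced that every space with such a diagonal is cosmic. Feng \cite{Fe} proved both statements for $M=\Q$. Guerrero S\'anchez \cite{GS} then settled the case of an arbitrary separable metrizable $M$.

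These theorems assume that a family of sets is monotone, that it covers all of $X^2\setminus\Delta$, and that its members are compact. We weaken each of the three assumptions. The first is replaced by a condition on single convergent sequences. Call an arbitrary function $d:X^2\setminus\Delta\to\R$ a \emph{real gauge} on $X$ if
\begin{quote}
no sequence $(z_n)$ in $X^2\setminus\Delta$ such that $d(z_n)$ converges to a value of $d$ has a cluster point in $\Delta$.
\end{quote}
A compatible metric is an example, but no continuity, symmetry or triangle inequality is required. We prove that \emph{every compact space with a real gauge is metrizable} (Theorem~\ref{metr}). Likewise, any space is cosmic as soon as sequences of pairs with convergent values in a separable metrizable space are relatively compact in $X^2\setminus\Delta$ (Theorem~\ref{cosmic}).

To drop the second assumption we use a more general notion. A \emph{hypergraph} on $X$ is a family $H$ of finite subsets of $X$, called edges, each with at least two points. A subset of $X$ is \emph{independent} if it contains no edge. A sequence $(E_n)$ of edges \emph{collapses} if there is a point every neighborhood of which contains $E_n$ for infinitely many $n$.

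\begin{definition}
A \emph{gauge} for $H$ is a function $d$ from $H$ to a Lindel\"of space $S$ with the following property. Each $s\in S$ has neighborhoods $B_0(s)\supseteq B_1(s)\supseteq\cdots$ such that no sequence of edges $(E_n)$ with $d(E_n)\in B_n(s)$ for all $n$ collapses.
\end{definition}

A real gauge gives a gauge for the complete graph $[X]^2$: order each pair in some way, let $S$ be the range of $d$, and use local bases. Our main result, Theorem~\ref{main}, says that \emph{if a hypergraph on a compact space has a gauge, then either its edges are all separated by one continuous map to a metrizable space, or there is an independent convergent free $\omega_1$-sequence}. This characterizes not only metrizable compacta, but also their at most $k$-to-one, finite-to-one and countable-to-one compact preimages (Corollary~\ref{fibres}). A gauged graph need not be covered by a $P$-directed family of compact sets off the diagonal for any $P$ of calibre $(\omega_1,\omega)$, let alone for $P=\K(M)$ (Example~\ref{nodir}).

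As for the third assumption, Chaber \cite{Ch} proved that countably compact spaces with a $G_\delta$-diagonal are metrizable. We show that a $\K(M)$-directed cover of $X^2\setminus\Delta$ by closed subsets of $X^2$ is enough (Theorem~\ref{cc} and Corollary~\ref{sigma}). Here, too, the order can be removed, if convergent sequences are replaced by compact sets with at most one point in their second derived set. Under CH, convergent sequences do not suffice (Example~\ref{ch}).

The proofs in \cite{DH,Fe} study compact covers of $2^{\omega_1}$ and split into three cases according to the values of $\mathfrak b$ and $\mathfrak d$. Ours has no such cases. It rests on a property of the Fubini powers of a maximal filter of $\omega$-closed sets (Theorem~\ref{key}). Maximal filters of closed sets are a familiar tool in the study of countable tightness; see \cite{Ba}.

We first check that directed covers do produce gauges.

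\begin{lemma}\label{dom}
Let $M$ be separable metrizable, let $k\ge2$, and let $Y\subseteq X^k\setminus\Delta_k$ be the union of a $\K(M)$-directed family $\{K_F:F\in\K(M)\}$ of closed subsets of $X^k$. Then there are a separable metrizable space $S$ and a function $d:Y\to S$ such that, for each compact $T\subseteq S$, the set $d^{-1}(T)$ lies in a single $K_F$. Consequently, the hypergraph of all $k$-element sets with an enumeration in $Y$ has a gauge.
\end{lemma}

\begin{proof}
Let $S$ be $\K(M)$ with the Vietoris topology, and choose $d(z)$ with $z\in K_{d(z)}$. If $T\subseteq S$ is compact, then $F=\bigcup T$ is compact and $d^{-1}(T)\subseteq K_F$. For the last assertion, choose an enumeration in $Y$ of each edge, and let $(B_n(s))$ be a decreasing local base at $s$.
\end{proof}

\section{Some preliminaries}

A space is \emph{cosmic} if it has a countable network or, equivalently, is a continuous image of a separable metrizable space. It is \emph{$\omega$-bounded} if its countable subsets have compact closures. In an $\omega$-bounded space every sequence has a limit along every ultrafilter on $\omega$.

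A set $A\subseteq X$ is \emph{$\omega$-closed} if it contains the closure of each of its countable subsets. The $\omega$-closed sets are the closed sets of a finer topology on $X$, and the two topologies agree exactly when $X$ has countable tightness. A sequence $(x_\xi)_{\xi<\omega_1}$ is \emph{free} if, for every $\xi$, the sets $\{x_\eta:\eta<\xi\}$ and $\{x_\eta:\eta\ge\xi\}$ have disjoint closures. Its range is then an uncountable discrete subspace. It \emph{converges} to $x$ if each neighborhood of $x$ contains a tail of it. We use two known theorems.
\begin{itemize}
\item[(M)] Finite powers of a compact space of countable tightness have countable tightness (Malykhin \cite{Ma}).
\item[(JS)] A compact space of uncountable tightness contains a convergent free $\omega_1$-sequence (Juh\'asz and Szentmikl\'ossy \cite{JS}).
\end{itemize}

A directed set has \emph{calibre $(\omega_1,\omega)$} if every $\omega_1$-indexed family of its elements has an infinite bounded subfamily. This holds for $\K(M)$ whenever $M$ is separable metrizable. For $A\subseteq X^k$ and $t\in X^i$ with $i\le k$, we put $A[t]=\{t'\in X^{k-i}:(t,t')\in A\}$.

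\section{Selectors and $\omega$-closed sets}

A \emph{selector} of a sequence $R=(R_n)_{n\in\omega}$ of subsets of a space is a sequence $(z_n)$ with $z_n\in R_n$ for all $n$. Let $L(R)$ be the set of all cluster points of selectors of $R$. These sets play the role of the $\omega$-bounded sets of \cite[Proposition 2.6]{COT}.

\begin{lemma}\label{sel}
Let $R$ be a decreasing sequence of subsets of a space.
\begin{itemize}
\item[1)] Every non-empty countable subset of $L(R)$ consists of cluster points of a single selector. Hence $L(R)$ is $\omega$-closed.
\item[2)] If every selector has a cluster point, then every open set containing $L(R)$ contains some $R_n$.
\end{itemize}
\end{lemma}

\begin{proof}
1) For $j\in\omega$, let $w_j$ be a cluster point of the selector $(z^j_n)_n$. There is $r_j<2^{j+1}$ such that $w_j$ is a cluster point of the subsequence with indices congruent to $r_j$ modulo $2^{j+1}$. Write $n\in\omega$ uniquely as $n=2^j(2m+1)-1$, and put
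\[
z_n=z^j_{r_j+2^{j+1}(m+1)}.
\]
The index on the right exceeds $n$, so $z_n\in R_n$. Each $w_j$ is a cluster point of $(z_n)$, and the set of cluster points of a sequence is closed.

2) Let $U\supseteq L(R)$ be open. If $U$ contains no $R_n$, then some selector avoids $U$, and so do its cluster points. This is impossible.
\end{proof}

By a \emph{maximal filter} on $X$ we always mean a family of $\omega$-closed sets which is maximal with respect to the finite intersection property. It is closed under finite intersections, and it contains each $\omega$-closed set that meets all of its members. It is \emph{free} if its intersection is empty.

\begin{lemma}\label{max}
Let $X$ be countably compact.
\begin{itemize}
\item[1)] Every maximal filter $\F$ on $X$ is closed under countable intersections.
\item[2)] If no maximal filter on $X$ is free, then $X$ is compact and has countable tightness.
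\end{itemize}
\end{lemma}

\begin{proof}
1) Given $F,F_0,F_1,\ldots\in\F$, choose $z_n\in F\cap F_0\cap\dots\cap F_n$. A cluster point of $(z_n)$ lies in $F\cap\bigcap_nF_n$. So the $\omega$-closed set $\bigcap_nF_n$ meets every member of $\F$.

2) By Zorn's lemma, the topology determined by the $\omega$-closed sets is compact. It refines the Hausdorff topology of $X$, so the two are equal.
\end{proof}

\section{Positive subsets of $X^k$}

In this section $X$ is countably compact and $\F$ is a maximal filter on $X$. Let $\F^0=\{X^0\}$, and for $A\subseteq X^{k+1}$ declare that
\[
A\in\F^{k+1}\quad\text{if}\quad\{x\in X:A[x]\in\F^k\}\text{ contains a member of }\F.
\]
By induction and Lemma~\ref{max}, $\F^k$ is a proper filter of subsets of $X^k$, closed under countable intersections. A subset of $X^k$ is \emph{null} if its complement is in $\F^k$, and \emph{positive} otherwise. Thus $A\subseteq X^{k+1}$ is positive exactly when $\{x:A[x]\text{ is positive}\}$ is positive.

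\begin{lemma}\label{lind}
If $A\subseteq X^k$ is positive and $g$ maps $A$ to a Lindel\"of space $S$, then there is $s\in S$ such that $g^{-1}(B)$ is positive for every neighborhood $B$ of $s$.
\end{lemma}

\begin{proof}
Otherwise countably many open sets with null preimages cover $S$, and $A$ is null.
\end{proof}

\begin{lemma}\label{hom}
Let $A_k\in\F^k$ for $k\ge1$, and let $\Phi:X^{<\omega_1}\to\F$. There is a sequence $y=(y_\alpha)_{\alpha<\omega_1}$ such that $y_\alpha\in\Phi(y\res\alpha)$ for all $\alpha$, and $(y_{\alpha_1},\dots,y_{\alpha_k})\in A_k$ whenever $\alpha_1<\dots<\alpha_k$.
\end{lemma}

\begin{proof}
We recursively maintain that $A_k[t]\in\F^{k-i}$ whenever $0\le i\le k$ and $t$ is an $i$-tuple of chosen points with increasing indices. This holds for the empty tuple. For each such $t$ and each $k>i$, the set $\{x:A_k[(t,x)]\in\F^{k-i-1}\}$ contains a member of $\F$. At stage $\alpha$ there are only countably many of these sets, so we can choose $y_\alpha$ in all of them and in $\Phi(y\res\alpha)$. The case $i=k$ gives the conclusion.
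\end{proof}

The passage to the diagonal in the next lemma is the one used in \cite{DH} and in \cite[Theorem 5.1]{Fe}.

\begin{lemma}\label{diag}
If $k\ge1$ and $C\in\F^k$ is $\omega$-closed, then $C$ meets $\Delta_k$.
\end{lemma}

\begin{proof}
By Lemma~\ref{hom} there is a sequence $(y_n)_{n\in\omega}$ all of whose $k$-tuples with increasing indices lie in $C$. Let $y$ be a cluster point of it. We claim that
\[
(y_{n_1},\dots,y_{n_i},y,\dots,y)\in C\quad\text{whenever }n_1<\dots<n_i.
\]
This is true for $i=k$. It passes from $i$ to $i-1$ on letting $n_i$ vary, because $C$ is $\omega$-closed. For $i=0$ we get $(y,\dots,y)\in C$.
\end{proof}

The next lemma is what makes a directed cover unnecessary. It takes limits in all coordinates at once, along a single sequence.

\begin{lemma}\label{ulim}
Suppose that $X$ is $\omega$-bounded and $u$ is a free ultrafilter on $\omega$. Let $k\ge1$, and let $(R_n)$ be any sequence of positive subsets of $X^k$. If an $\omega$-closed set $C\subseteq X^k$ contains the $u$-limit of every selector of $(R_n)$, then $C\in\F^k$.
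\end{lemma}

\begin{proof}
Let $k=1$. Given $F\in\F$, choose $z_n\in R_n\cap F$. The $u$-limit of $(z_n)$ lies in $C\cap F$. Hence $C\in\F$.

Assume the result for $k$, and let $R_n,C\subseteq X^{k+1}$. Put
\[
R'_n=\{x:R_n[x]\text{ is positive}\},\qquad C'=\{x:C[x]\in\F^k\}.
\]
Each $R'_n$ is positive. If $D\subseteq C'$ is countable and $x\in\overline D$, then $C[x]\supseteq\bigcap_{x'\in D}C[x']$, so $x\in C'$. Thus $C'$ is $\omega$-closed.

Let $x$ be the $u$-limit of a selector $(x_n)$ of $(R'_n)$. If $(t_n)$ is a selector of the sequence of positive sets $(R_n[x_n])$, then $((x_n,t_n))$ is a selector of $(R_n)$. So the $u$-limit of $(t_n)$ lies in the $\omega$-closed set $C[x]$. By the inductive hypothesis, $x\in C'$. Now the case $k=1$, applied to $(R'_n)$ and $C'$, gives $C'\in\F^1$. This means that $C\in\F^{k+1}$.
\end{proof}

For a hypergraph $H$, let $H_k\subseteq X^k$ be the set of one-to-one enumerations of its $k$-element edges. We regard a gauge for $H$ also as a function on $H_k$. A sequence in $H_k$ has a cluster point in $\Delta_k$ exactly when the corresponding sequence of edges collapses.

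\begin{theorem}\label{key}
Suppose that $X$ is $\omega$-bounded and $k\ge1$.
\begin{itemize}
\item[1)] Every decreasing sequence $R$ of positive subsets of $X^k$ has a selector with a cluster point in $\Delta_k$.
\item[2)] If a hypergraph $H$ on $X$ has a gauge $d$, then $H_k$ is null.
\end{itemize}
\end{theorem}

\begin{proof}
The set $L(R)$ is $\omega$-closed by Lemma~\ref{sel}, belongs to $\F^k$ by Lemma~\ref{ulim}, and meets $\Delta_k$ by Lemma~\ref{diag}. This proves 1). If $H_k$ were positive, Lemma~\ref{lind} would give $s$ such that all the sets $\{t\in H_k:d(t)\in B_n(s)\}$ are positive. Applying 1) to them contradicts the definition of a gauge.
\end{proof}

\section{Compact spaces with a gauge}

We can now prove the dichotomy. Its first half adapts the argument of \cite{COT} for spaces of countable tightness.

\begin{theorem}\label{main}
Let $X$ be compact, and let $H$ be a hypergraph on $X$ with a gauge.
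\begin{itemize}
\item[1)] If $X$ has countable tightness, then some continuous map $f:X\to[0,1]^\omega$ is non-constant on every edge of $H$.
\item[2)] If $X$ has uncountable tightness, then $X$ contains a convergent free $\omega_1$-sequence whose range is independent.
\end{itemize}
\end{theorem}

\begin{proof}
1) Let $d:H\to S$ be a gauge. Fix $k\ge2$ and $s\in S$, and put $R_n=\{t\in H_k:d(t)\in B_n(s)\}$. The set $L(R)$ misses $\Delta_k$, and it is closed by Lemma~\ref{sel} and (M). It therefore has an open neighborhood whose closure misses $\Delta_k$. By Lemma~\ref{sel}, $\overline{R_n}\cap\Delta_k=\emptyset$ for some $n$.

Since $S$ is Lindel\"of, it follows that $H_k$ is covered by countably many compact subsets of $X^k\setminus\Delta_k$. Each of them is covered by finitely many open sets of the form
\[
\{(x_1,\dots,x_k):g\text{ is non-constant on }\{x_1,\dots,x_k\}\},
\]
with $g:X\to[0,1]$ continuous. The countably many functions $g$ obtained in this way, for all $k$, are the coordinates of the required map.

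2) By (JS) there is a free sequence $(x_\xi)_{\xi<\omega_1}$ converging to a point $x$. The sets
\[
F_\xi=\bigcup_{\zeta<\omega_1}\overline{\{x_\eta:\xi\le\eta<\zeta\}}\qquad(\xi<\omega_1)
\]
are non-empty, $\omega$-closed and decreasing, so they belong to a maximal filter $\F$. For a sequence $\sigma$ in $F_0$ of length $\alpha<\omega_1$, let $\xi(\sigma)$ be the least $\xi\ge\alpha$ such that all terms of $\sigma$ lie in $\overline{\{x_\eta:\eta<\xi\}}$. This ordinal is countable. Put $\Phi(\sigma)=F_{\xi(\sigma)}$, and let $\Phi$ take the value $F_0$ on all other sequences.

By Theorem~\ref{key}, $A_k=X^k\setminus H_k$ belongs to $\F^k$. Take $y=(y_\alpha)$ as in Lemma~\ref{hom}. Its range lies in $F_0$ and is independent. The ordinals $\xi_\alpha=\xi(y\res\alpha)$ are non-decreasing, and therefore
\[
\{y_\beta:\beta<\alpha\}\subseteq\overline{\{x_\eta:\eta<\xi_\alpha\}},\qquad
\{y_\beta:\beta\ge\alpha\}\subseteq\overline{\{x_\eta:\eta\ge\xi_\alpha\}}.
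\]
So $y$ is free. As $\xi_\alpha\ge\alpha$, each closed neighborhood of $x$ contains a tail of $y$, and $y$ converges to $x$.
\end{proof}

The map in 1) need not exist in case 2). On $\omega_1+1$, the graph $\{\{\alpha,\omega_1\}:\alpha<\omega_1\}$ has a constant gauge, while every continuous map to $[0,1]^\omega$ is eventually constant.

For the complete graph, compactness can be relaxed to $\omega$-boundedness.

\begin{theorem}\label{metr}
For an $\omega$-bounded space $X$, and in particular for a compact one, the following are equivalent:
\begin{itemize}
\item[1)] $X$ is metrizable;
\item[2)] $X$ has a real gauge;
\item[3)] $[X]^2$ has a gauge.
\end{itemize}
\end{theorem}

\begin{proof}
The implications 1)$\Rightarrow$2)$\Rightarrow$3) were noted in the Introduction. Assume 3). If $\F$ were a free maximal filter on $X$, then each $X\setminus\{x\}$ would contain a member of $\F$. Then $X^2\setminus\Delta\in\F^2$, contrary to Theorem~\ref{key}. By Lemma~\ref{max}, $X$ is compact and has countable tightness. Theorem~\ref{main} now gives a continuous injection of $X$ into $[0,1]^\omega$.
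\end{proof}

Since the neighborhoods $B_n(s)$ are at our disposal, it is enough in 2) to test the sequences with $|d(z_n)-s|<\varepsilon_n(s)$, for any prescribed positive numbers $\varepsilon_n(s)$.

\begin{corollary}\label{fibres}
Let $X$ be compact and $k\ge1$. Let $\mathcal P$ be one of the properties: having at most $k$ points, finite, countable, second countable. Then $X$ has a continuous map to a metrizable space with all fibres having $\mathcal P$ if and only if some hypergraph on $X$ has a gauge and all its independent sets have $\mathcal P$.

In particular, suppose that $M$ is separable metrizable and the one-to-one tuples in $X^{k+1}$ are covered by a $\K(M)$-directed family of compact subsets of $X^{k+1}\setminus\Delta_{k+1}$. Then $X$ has an at most $k$-to-one continuous map to a metrizable space.
\end{corollary}

\begin{proof}
Given such a map $f$, let $H$ consist of the finite sets on which $f$ is non-constant. Then $d(E)=\operatorname{diam}f(E)$ is a gauge with values in $(0,\infty)$, and the independent sets are the subsets of fibres. Conversely, an uncountable discrete space does not have $\mathcal P$. So case 1) of Theorem~\ref{main} holds, and the fibres of the map it provides are independent. For the last assertion, $[X]^{k+1}$ has a gauge by Lemma~\ref{dom}.
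\end{proof}

We turn to arbitrary spaces, following the route from compact to cosmic spaces taken in \cite{GT}. By Lemma~\ref{dom}, the condition below holds whenever $X$ has an $M$-diagonal with $M$ separable metrizable.

\begin{theorem}\label{cosmic}
A space $X$ is cosmic if and only if there is a function $d$ from $Y=X^2\setminus\Delta$ to a separable metrizable space $S$ such that every sequence $(z_n)$ in $Y$ for which $(d(z_n))$ converges in $S$ lies in a compact subset of $Y$.
\end{theorem}

\begin{proof}
We may assume that $|X|\ge2$. If $X$ is cosmic, then so is $Y$. Take a continuous map of a separable metrizable space onto $Y$, and let $d$ be any right inverse of it.

Conversely, let $d$ be given, and let $\mathcal B$ be a countable base of $S$. For $s\in S$ choose a decreasing local base $(B_n(s))$ from $\mathcal B$, and put $R^s_n=d^{-1}(B_n(s))$ and $C_s=L(R^s)$. Each selector of $R^s$ lies in a compact subset of $Y$. By Lemma~\ref{sel}, $C_s$ is an $\omega$-bounded subset of $Y$, and
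\begin{equation}\label{net}
\text{every open set containing $C_s$ contains some $R^s_n$.}
\end{equation}
The union $Z$ of the two projections of $C_s$ is $\omega$-bounded, and $d$ induces a gauge for $[Z]^2$. So $Z$ is metrizable by Theorem~\ref{metr}, and hence $C_s\subseteq Z^2$ is compact.

Consider an open cover of $Y$. By \eqref{net}, every $s\in S$ lies in some $B\in\mathcal B$ such that $d^{-1}(B)$ is covered by finitely many of its members. Thus $Y$ is Lindel\"of, and we can write $Y=\bigcup_{i\in\omega}U_i\times V_i$, where $U_i$ and $V_i$ are disjoint open sets. Let $\pi$ be the first projection. We show that the countably many sets
\[
\pi(d^{-1}(B))\setminus\bigcup_{i\in I}V_i\qquad(B\in\mathcal B,\ I\in[\omega]^{<\omega})
\]
form a network for $X$. Let $W$ be an open neighborhood of $x$. Choose $y\ne x$ and put $s=d(x,y)$. The compact set $\pi(C_s)\setminus W$ is covered by finitely many sets $V_i$, $i\in I$, with $x\in U_i$. By \eqref{net}, $\pi(R^s_n)\subseteq W\cup\bigcup_{i\in I}V_i$ for some $n$. Then $x\in\pi(R^s_n)\setminus\bigcup_{i\in I}V_i\subseteq W$.
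\end{proof}

The next example shows that gauges are more general than directed families.

\begin{example}\label{nodir}
There is a graph $H$ on a compact space $X$ which has a gauge with values in $[0,1]$, but such that $H_2$ is not covered by a $P$-directed family of compact subsets of $X^2\setminus\Delta$ for any $P$ of calibre $(\omega_1,\omega)$.
\end{example}

\begin{proof}
Let $D$ be $[0,1]$ with the discrete topology, and let $\mathcal I$ be the ideal of its subsets with only finitely many Euclidean accumulation points. Let $X$ be the one-point compactification, by a point $\infty$, of the open subspace $\bigcup_{A\in\mathcal I}\operatorname{cl}_{\beta D}A$ of $\beta D$. For $A\subseteq D$ we have $\infty\notin\overline A$ if and only if $A\in\mathcal I$. Hence $d(\{t,\infty\})=t$ is a gauge for $H=\{\{t,\infty\}:t\in D\}$.

Suppose that $\{K_p:p\in P\}$ is a family as in the statement which covers $H_2$. The sets $A_p=\{t\in D:(t,\infty)\in K_p\}$ belong to $\mathcal I$ and form a $P$-directed cover of $D$. Take pairwise disjoint Cantor sets $Z_\alpha\subseteq[0,1]$, $\alpha<\omega_1$. The calibre condition gives $p_\alpha$ with $A_{p_\alpha}\cap Z_\alpha$ infinite. It then gives $q$ with $p_\alpha\le q$ for infinitely many $\alpha$. So $A_q$ has infinitely many accumulation points, a contradiction.
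\end{proof}

Two natural weakenings of the notion of a gauge make Theorem~\ref{metr} false. First, it is not enough that $S$ have countable extent. Gartside and Morgan \cite{GM} constructed a non-metrizable compact $X$ such that every uncountable subset of $S=X^2\setminus\Delta$ has an infinite subset with compact closure in $S$. Here we may let $d(E)$ enumerate $E$, and let all $B_n(s)$ be one compact neighborhood of $s$. Second, it is not enough to ask for a non-collapsing subsequence, even when $d$ is constant. This follows from a standard property of $\beta\omega$.

\begin{example}
Every sequence $(\{x_n,y_n\})$ in $[\beta\omega]^2$ has a subsequence which does not collapse.
\end{example}

\begin{proof}
Recall that two countable subsets of $\beta\omega$ have disjoint closures if each misses the closure of the other. Passing to a subsequence, assume that $(x_n)$ and $(y_n)$ have disjoint ranges, and that each is either constant or one-to-one with discrete range. Let $I$ run through an uncountable almost disjoint family of infinite subsets of $\omega$. The sets of accumulation points of $\{x_n:n\in I\}$ are pairwise disjoint, and the same is true for $\{y_n:n\in I\}$. So for some $I$, neither set accumulates at any $x_m$ or $y_m$. For this $I$ the two sets have disjoint closures.
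\end{proof}

\section{Countably compact spaces and closed covers}

In a countably compact space the limits used in Lemma~\ref{ulim} may fail to exist. We can still take cluster points one coordinate at a time, at the cost of a stronger hypothesis. Call a function $d$ from $X^2\setminus\Delta$ to a separable metrizable space $S$ a \emph{strong gauge} on $X$ if the closure of $d^{-1}(T)$ in $X^2$ misses $\Delta$ for every compact $T\subseteq S$ whose second derived set has at most one point. Having a strong gauge is hereditary, and a strong gauge induces a gauge for $[X]^2$.

\begin{theorem}\label{cc}
Every countably compact space with a strong gauge is metrizable.
\end{theorem}

\begin{proof}
Let $d:X^2\setminus\Delta\to S$ be a strong gauge, and let $\rho$ be a compatible metric on $S$. By Lemma~\ref{max} and Theorem~\ref{metr}, it suffices to derive a contradiction from a free maximal filter $\F$ on $X$.

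For each $x$ the set $X\setminus\{x\}$ is positive. By Lemma~\ref{lind} there is $s(x)\in S$ such that all the sets
\[
R^x_m=\{y\ne x:\rho(d(x,y),s(x))<2^{-m}\}
\]
are positive. Every $F\in\F$ contains a selector of $R^x$, and hence a cluster point of that selector. Thus $L(R^x)\in\F$ by Lemma~\ref{sel}. Apply Lemma~\ref{lind} to $x\mapsto s(x)$ to obtain $s\in S$, and recursively choose
\[
x_n\in\bigcap_{i<n}L(R^{x_i})\quad\text{with}\quad\rho(s(x_n),s)<2^{-n}.
\]
Let $y$ be a cluster point of $(x_n)$. For each $n$ we have $y\in L(R^{x_n})$, so $y$ is a cluster point of a selector $(y^n_m)_m$ of $R^{x_n}$. The set
\[
T_n=\{d(x_n,y^n_m):m\ge n\}\cup\{s(x_n)\}
\]
is a convergent sequence with its limit, and it lies within distance $2^{1-n}$ of $s$. Hence $T=\{s\}\cup\bigcup_nT_n$ is compact, and its second derived set is contained in $\{s\}$. But the closure of $d^{-1}(T)$ contains every $(x_n,y)$, and therefore contains $(y,y)$.
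\end{proof}

A space is a \emph{$\Sigma$-space} if it has a cover $\mathcal C$ by closed countably compact sets and a $\sigma$-locally finite family $\mathcal N$ such that, whenever $C\in\mathcal C$ lies in an open set $U$, some $N\in\mathcal N$ satisfies $C\subseteq N\subseteq U$. An \emph{M-space} in the sense of Morita is a space with a closed continuous map onto a metrizable space whose fibres are countably compact. Every M-space is a $\Sigma$-space, and an M-space with a $G_\delta$-diagonal is metrizable; see \cite[Sections 3 and 4]{Gr}.

\begin{corollary}\label{sigma}
A $\Sigma$-space with a strong gauge has a $G_\delta$-diagonal, and an M-space with a strong gauge is metrizable. This applies whenever $X^2\setminus\Delta$ is the union of a $\K(M)$-directed family of closed subsets of $X^2$, with $M$ separable metrizable.
\end{corollary}

\begin{proof}
By the facts just quoted and Lemma~\ref{dom}, only the first assertion needs proof. Let $d:X^2\setminus\Delta\to S$ be a strong gauge, and let $\mathcal B$ be a countable base of $S$. We may assume that $\mathcal N$ is closed under finite intersections. By Theorem~\ref{cc}, the members of $\mathcal C$ are compact and metrizable.

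Let $x\ne x'$, and choose $C,C'\in\mathcal C$ with $x\in C$ and $x'\in C'$. Only countably many members of $\mathcal N$ contain $C$. So among them there is a decreasing sequence $(N_n)$ such that each neighborhood of $C$ contains some $N_n$. Choose $(N'_n)$ for $C'$ in the same way, and take a decreasing local base $(B_n)$ at $d(x,x')$ from $\mathcal B$. Put $R_n=(N_n\times N'_n)\cap d^{-1}(B_n)$, so that $(x,x')\in R_n$.

A selector of $R$ is eventually inside each neighborhood of $C\times C'$. Hence it has a cluster point, and all its cluster points lie in $C\times C'$. So $L(R)$ is an $\omega$-closed subset of a compact metrizable space, and is compact. It misses $\Delta$ because $d$ is a strong gauge. By regularity and Lemma~\ref{sel}, $\overline{R_n}\cap\Delta=\emptyset$ for some $n$.

Thus $X^2\setminus\Delta$ is a union of sets $\overline{(N\times N')\cap d^{-1}(B)}$ with $N,N'\in\mathcal N$ and $B\in\mathcal B$. These form a $\sigma$-locally finite closed family, so $X^2\setminus\Delta$ is an $F_\sigma$-set.
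\end{proof}

Finally, Theorem~\ref{metr} cannot be extended to countably compact spaces in ZFC. Prescribing limits along incomparable selective ultrafilters is a device from the theory of countably compact groups; see \cite{TW}. We do not know whether there is such an example in ZFC.

\begin{example}\label{ch}
Under CH, there is a non-metrizable countably compact space with a real gauge.
\end{example}

\begin{proof}
List all countably infinite subsets of $\omega_1$, with repetitions, as $\{A_\alpha:\omega\le\alpha<\omega_1\}$, so that $A_\alpha\subseteq\alpha$. Under CH there are $2^{\mathfrak c}$ selective ultrafilters on $\omega$. We can therefore choose pairwise non-isomorphic selective ultrafilters $u_\alpha$ on the sets $A_\alpha$.

For $\omega\le\delta\le\omega_1$, call $f:\delta\to2$ \emph{coherent} if $f(\alpha)$ is the $u_\alpha$-limit of $f\res A_\alpha$ whenever $\omega\le\alpha<\delta$. By recursion, every coherent function extends to a coherent function on $\omega_1$. Let $X$ be the set $\omega_1$ with the topology generated by the coherent functions on $\omega_1$. Each neighborhood of $\alpha\ge\omega$ contains a member of $u_\alpha$, so $X$ is countably compact.

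\medskip
\textbf{Claim.} Let $\omega\le\delta<\omega_1$ and $z<\delta$. Let $Q\subseteq\delta\setminus\{z\}$ be finite, and let $\Gamma$ be a graph on $\delta$ with all degrees finite. Then $z$ has a clopen neighborhood $W$ which misses $Q$, contains no edge of $\Gamma$, and satisfies $W\cap\delta\subseteq z+1$.

\textbf{Proof of the Claim.} Write $\delta$ as an increasing union of finite sets $I_j$ such that $I_{j+1}$ contains all $\Gamma$-neighbors of points of $I_j$. The function $h(x)=\min\{j:x\in I_j\}$ is finite-to-one, and $|h(x)-h(y)|\le1$ for each edge $\{x,y\}$. Let $\omega\le\alpha<\delta$. By selectivity, $h$ is one-to-one on a member of $u_\alpha$. So the images $v_{\alpha,0}$ and $v_{\alpha,1}$ of $u_\alpha$ under $h$ and $h+1$ are isomorphic to $u_\alpha$. Exactly one of them contains the set of even numbers. Hence all the $v_{\alpha,i}$ are distinct. Being countably many distinct P-points, they have pairwise disjoint members $J_{\alpha,i}$.

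Choose $A'_\alpha\in u_\alpha$ on which $h$ is one-to-one, and such that $h(x)+i\in J_{\alpha,i}$ for $x\in A'_\alpha$ and $i<2$. The sets $A'_\alpha$ are pairwise disjoint, and $|h(x)-h(y)|\ge2$ for distinct points $x,y$ of their union. Remove from them the points of $Q$ and the $\Gamma$-neighbors of $z$.

Let $T$ be the smallest set that contains $z$ and includes $A'_\alpha$ for each $\alpha\in T\setminus\omega$. Then $T\subseteq z+1$, $T$ misses $Q$, and $T$ contains no edge of $\Gamma$. If $\omega\le\alpha<\delta$ and $\alpha\notin T$, then $A'_\alpha\cap T\subseteq\{z\}$. So the characteristic function of $T$ is coherent on $\delta$. Extend it to a coherent function $f$ on $\omega_1$, and put $W=f^{-1}(1)$. This proves the Claim.
\medskip

The Claim shows that the zero-dimensional space $X$ is Hausdorff. Applied to the graph $\{\{x_{2n},x_{2n+1}\}:n\in\omega\}$, it shows that no one-to-one sequence $(x_n)$ converges. So $X$ is not metrizable.

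Fix injections $r:\omega_1\to2^\omega$ and $e_y:y\to\omega$ for $y<\omega_1$. For $x<y$ put
\[
d(x,y)=d(y,x)=(r(x),r(y),e_y(x)),
\]
and regard $2^\omega\times2^\omega\times\omega$ as a subspace of $\R$. Suppose that $x_n<y_n$ and that $d(x_n,y_n)$ converges to a value $(r(a),r(b),m)$ of $d$. Each point other than $a$ and $b$ belongs to $E_n=\{x_n,y_n\}$ for only finitely many $n$. Hence the $E_n$ that miss $\{a,b\}$ form a graph $\Gamma$ with finite degrees.

Let $z\in X$. Take an infinite $\delta<\omega_1$ above $z,a,b$ and all $y_n$, and let $W$ be given by the Claim for $Q=(\{a,b\}\cup e_z^{-1}(\{m\}))\setminus\{z\}$. Suppose that $E_n\subseteq W$. Then $E_n$ contains $a$ or $b$, and that point must be $z$. Since $W\cap\delta\subseteq z+1$, we get $y_n=z$. As $x_n\notin Q$, it follows that $e_{y_n}(x_n)\ne m$, which happens for only finitely many $n$. So $(z,z)$ is not a cluster point of $((x_n,y_n))$, and $d$ is a real gauge.
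\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} Z. Balogh, \emph{On compact Hausdorff spaces of countable tightness}, Proc. Amer. Math. Soc. 105 (1989), 755--764.

\bibitem{COT} B. Cascales, J. Orihuela and V. V. Tkachuk, \emph{Domination by second countable spaces and Lindel\"of $\Sigma$-property}, Topology Appl. 158 (2011), 204--214.

\bibitem{Ch} J. Chaber, \emph{Conditions which imply compactness in countably compact spaces}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 24 (1976), 993--998.

\bibitem{DH} A. Dow and K. P. Hart, \emph{Compact spaces with a $\mathbb P$-diagonal}, Indag. Math. 27 (2016), 721--726.

\bibitem{Fe} Z. Feng, \emph{Spaces with a $\mathbb Q$-diagonal}, arXiv:1709.06879.

\bibitem{GM} P. Gartside and J. Morgan, \emph{Calibres, compacta and diagonals}, Fund. Math. 232 (2016), 1--19.

\bibitem{Gr} G. Gruenhage, \emph{Generalized metric spaces}, in: Handbook of Set-Theoretic Topology, North-Holland, Amsterdam, 1984, 423--501.

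\bibitem{GS} D. Guerrero S\'anchez, \emph{Spaces with an $M$-diagonal}, Rev. R. Acad. Cienc. Exactas F\'{\i}s. Nat. Ser. A Mat. RACSAM 114 (2020).

\bibitem{GT} D. Guerrero S\'anchez and V. V. Tkachuk, \emph{Domination by a Polish space of the complement of the diagonal of $X$ implies that $X$ is cosmic}, Topology Appl. 212 (2016), 81--89.

\bibitem{JS} I. Juh\'asz and Z. Szentmikl\'ossy, \emph{Convergent free sequences in compact spaces}, Proc. Amer. Math. Soc. 116 (1992), 1153--1160.

\bibitem{Ma} V. I. Malykhin, \emph{On tightness and Suslin number in $\exp X$ and in a product of spaces}, Soviet Math. Dokl. 13 (1972), 496--499.

\bibitem{TW} A. H. Tomita and S. Watson, \emph{Ultraproducts, $p$-limits and antichains on the Comfort group order}, Topology Appl. 143 (2004), 147--157.

\end{thebibliography}

\end{document}
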